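\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\Nam}{\mathsf{Nam}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\hol}{\mathsf{hol}}
\newcommand{\norm}[1]{\|#1\|}

\title{The Decidability of Continuous Coloring Problems\\ on Finitely Presented Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A \emph{local problem} on a finitely generated group $\Gamma$ asks for a coloring of $\Gamma$ that avoids finitely many patterns. It is \emph{continuously solvable} if a solution can be chosen continuously and equivariantly on the free part of the shift $2^\Gamma$ or, equivalently, if a distributed algorithm finds one on the Cayley graph in $O(\log^* n)$ rounds. Continuous solvability is known to be decidable for $\Z$ and undecidable for $\Z^k$, $k\ge 2$. In this paper, we settle the question for all finitely presented groups: continuous solvability is decidable if and only if the group is virtually cyclic. In particular, it is undecidable for non-abelian free groups, although the existence of an arbitrary solution is decidable for them. The proof uses two reductions from the word problem. The first applies to one-ended groups that are not hyperbolic, and rests on the rigidity of cocycles. The second applies to free groups, and combines expanders of large girth with a determinacy argument.
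\end{abstract}

\section{Introduction}

Many combinatorial tasks on the Cayley graph of a group $\Gamma$, such as proper coloring, matching, and tiling, are described by finitely many forbidden patterns. We call them \emph{local problems}; their solution sets are the subshifts of finite type over $\Gamma$. \emph{Continuous combinatorics} asks which local problems have a continuous equivariant solution on the free part of the shift $2^\Gamma$ \cite{GJKS18}. \emph{Distributed computing} asks how many communication rounds the vertices of the graph need to find a solution \cite{Lin92,NS95}. Bernshteyn \cite{Ber23} and, independently, Seward showed that the two questions meet: a continuous solution exists exactly if $O(\log^* n)$ rounds suffice. We write $\CS(\Gamma)$ for the task of deciding whether a given local problem on $\Gamma$ has this property.

Gao, Jackson, Krohne, and Seward \cite{GJKS18} proved that $\CS(\Z)$ is decidable and that $\CS(\Z^k)$ is undecidable for $k\geq 2$. Brandt et al.\ \cite{BHK17} obtained the corresponding results for distributed algorithms on cycles and grids. The undecidability proofs rely on the geometry of the grid. They do not apply to free groups, surface groups, or other groups that contain no copy of $\Z^2$.

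Free groups are of particular interest. The \emph{domino problem}, which asks whether a local problem has any solution at all, is decidable on virtually free groups \cite{MS85}, and virtual freeness has been proposed as the dividing line for that problem \cite{BS18}. On regular trees, the distributed complexity of a local problem can be determined when it is superlogarithmic, whereas the recognition of $O(\log^* n)$ is posed as an open question in \cite{BBC22}. The problem $\CS(F_2)$ is the form that this question takes on the Cayley tree of the free group $F_2$. Solvability in \emph{constant} time on trees has recently been shown to be undecidable \cite{Con26}. That is a different threshold, since $O(\log^* n)$ rounds allow an algorithm to break all local symmetries.

In this paper, we determine the status of $\CS(\Gamma)$ for every finitely presented group.

\begin{thm}\label{thm:main}
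Let $\Gamma$ be a finitely presented group. Then $\CS(\Gamma)$ is decidable if and only if $\Gamma$ is virtually cyclic.
\end{thm}

Finite groups count as virtually cyclic. Figure~\ref{fig:results} shows the cases into which the theorem splits, together with the earlier results.

\begin{figure}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
Group $\Gamma$ & $\CS(\Gamma)$ & Reference\\
\hline
$\Z$ & decidable & \cite{GJKS18}\\
$\Z^k$, $k\ge2$ & undecidable & \cite{GJKS18}\\
\hline
virtually cyclic & decidable & Theorem~\ref{thm:cyclic}\\
finitely presented, one-ended, not hyperbolic & undecidable & Theorem~\ref{thm:oneend}\\
finitely generated, containing $F_2$ & undecidable & Theorem~\ref{thm:free}\\
\hline
\end{tabular}
\caption{Earlier and new results on continuous solvability.}
\label{fig:results}
\end{figure}

Both undecidability proofs start from the question whether a loop in a finite complex is contractible. This question has been used before for wait-free tasks \cite{GK99,HR97}, and fundamental groups also underlie the treatment of graph homomorphisms on $\Z^2$ in \cite{GJKS18}. A contraction may be enormous, but a continuous solution is free to spread it over a region of any fixed size. The difficulty is to write down local constraints that force a solution to contain a contraction at all.

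On a one-ended group, we ask for a map into the complex together with paths that trace the loop. We show that the maps produced by a continuous solution can wind only a bounded amount, adapting the cocycle rigidity arguments of \cite{Sch95,CJ17,Coh20}. This prevents a path from stalling forever, and it also prevents a path from running around a non-contractible loop again and again. A contractible loop, in contrast, can be traced along a sufficiently fat geodesic triangle. Such triangles exist if the group is not hyperbolic.

A free group has neither cocycle rigidity nor fat triangles. Here, we first allow inputs and use the distances to two sets of marked vertices as coordinates of a square. A contraction is recovered from a solution by running it on a graph of large girth that covers a grid with expanders. This step is a bounded-degree sparse incomparability argument in the sense of \cite{FV98,DMN02}. We then remove the inputs by means of the games of Marks \cite{Mar16}, with a variant of the ID graphs of \cite{BCG22}.

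The paper is organized as follows. Section~\ref{sec:prelim} introduces local problems and replaces continuous maps with local rules. Section~\ref{sec:cyclic} gives the decision procedure for virtually cyclic groups. Section~\ref{sec:loops} prepares the instances of the word problem, which are used for one-ended groups in Section~\ref{sec:oneend} and for free groups in Section~\ref{sec:free}. Section~\ref{sec:concl} discusses what remains open.

\section{Local Problems and Local Rules}\label{sec:prelim}

Let $\Gamma$ be a group with a finite symmetric generating set $S$. The \emph{neighbors} of $v\in\Gamma$ are the elements $vs$ with $s\in S$. We use $|v|$ for word length, $d(u,v)=|u^{-1}v|$ for the word metric, and $B_r$ for the ball of radius $r$ around $1$. The group acts on maps $x$ with domain $\Gamma$ by $(\gamma x)(v)=x(\gamma^{-1}v)$. We write $[n]$ for $\{1,\dots,n\}$.

A \emph{local problem} consists of a finite alphabet $\Sigma$, words $w_1,\dots,w_\ell$ over $S$, called the \emph{window}, and a set $P\subseteq\Sigma^\ell$. We identify it with its set of solutions
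\[
X=\{x\in\Sigma^\Gamma \mid (x(vw_1),\dots,x(vw_\ell))\in P\text{ for all }v\in\Gamma\}.
\]
Let $\Free(2^\Gamma)$ be the set of points of $\{0,1\}^\Gamma$ with trivial stabilizer. The problem $X$ is \emph{continuously solvable} if there is a continuous equivariant map $\Free(2^\Gamma)\to X$. For a fixed group $\Gamma$, the decision problem $\CS(\Gamma)$ asks whether a given $X$ is continuously solvable. Its decidability does not depend on $S$.

A \emph{$g$-naming} of a set $U\subseteq\Gamma$ is a map from $U$ to a finite set $N$ of \emph{names} under which distinct points at distance at most $g$ have distinct names. We use $\Nam(g,N)$ to denote the set of $g$-namings of $\Gamma$. A \emph{rule of radius $\rho$} is an equivariant map $f$ such that $f(x)(v)$ depends only on the restriction of $x$ to $vB_\rho$. The following facts hold whenever $|N|\ge|B_g|$.
\begin{enumerate}[(G1)]
\item Every $g$-naming $U\to N$ extends to a $g$-naming $\Gamma\to N$.
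\item Given a $g'$-naming with $g'\geq g$ and any finite set of names, a rule can compute a $g$-naming with names in $N$, and can do so extending a given partial one. It can also compute a \emph{$g$-net}, i.e., a maximal set of points at pairwise distance greater than $g$.
\end{enumerate}
Both follow by making greedy choices. For (G2), we go through the given names in a fixed order and treat all points with the same name simultaneously. The same facts hold in every graph of bounded degree, with $|B_g|$ replaced by the maximal size of a ball of radius $g$.

We call $X$ \emph{locally solvable} if there is a rule $\Nam(g,N)\to X$ for some $g$ and some $N$ with $|N|\ge|B_g|$. By (G2), there is then a rule $\Nam(g',N')\to X$ for every $g'\ge g$ and every finite $N'$.

In the next theorem, a distributed algorithm is a deterministic algorithm in the LOCAL model. It runs on an $n$-vertex subgraph of the Cayley graph, with edges labeled by generators and vertices carrying distinct identifiers from $[n]$. It has to satisfy the constraint of $X$ wherever the window, taken to be a ball, lies in the subgraph.

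\begin{thm}[\cite{Ber23}]\label{thm:bern}
A local problem on an infinite finitely generated group is continuously solvable iff it is solved by a distributed algorithm in $O(\log^*n)$ rounds.
\end{thm}

We use this theorem in the following form. The first half of the proof is the speedup argument of \cite{CKP19}.

\begin{lem}\label{lem:local}
A local problem on an infinite finitely generated group is continuously solvable iff it is locally solvable.
\end{lem}
\begin{proof}
Let $X$ be continuously solvable, with window $B_c$, and take the algorithm from Theorem~\ref{thm:bern}. Since balls grow at most exponentially, we can fix $n$ such that $n\geq|B_g|$, where $g=2(r+c+1)$ and $r$ is the running time for size $n$. Run the algorithm for size $n$ on a naming from $\Nam(g,[n])$, using names as identifiers. Each ball $vB_{r+c+1}$ carries distinct names, and thus occurs in a legal $n$-vertex instance. Hence the output on $vB_c$ is correct.

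Conversely, let $f:\Nam(g,N)\to X$ be a rule with $|N|\geq|B_g|$. Partition $\Free(2^\Gamma)$ into clopen sets $U_1,U_2,\dots$ such that $\gamma U_i\cap U_i=\emptyset$ for $1\neq\gamma\in B_g$. Greedy choices on $U_1,U_2,\dots$ give a continuous map $\kappa:\Free(2^\Gamma)\to N$ with $\kappa(\gamma z)\ne\kappa(z)$ for all such $\gamma$. The map that sends $z$ to the naming $v\mapsto\kappa(v^{-1}z)$ is continuous and equivariant, and we compose it with $f$.
\end{proof}

Undecidability passes from a subgroup to the whole group.

\begin{lem}\label{lem:subgroup}
Let $\Lambda\le\Gamma$ be finitely generated groups, $X$ a local problem on $\Lambda$, and $X^\Gamma$ the problem on $\Gamma$ with the same window and constraint. Then $X$ is locally solvable iff $X^\Gamma$ is.
\end{lem}
\begin{proof}
A rule for $X$ can be applied in every left coset of $\Lambda$ separately, given a $g$-naming of $\Gamma$ with $g$ large enough. This solves $X^\Gamma$.

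Conversely, let $f:\Nam(g,N)\to X^\Gamma$ have radius $\rho$, with $|N|\geq|B_g|$. The set $U=\Lambda B_\rho$ is a disjoint union of cosets $\Lambda t_1,\dots,\Lambda t_k$. Let $g'$ bound the length in $\Lambda$ of all elements of the finite sets $\Lambda\cap t_jB_gt_j^{-1}$. If $x$ is a $g'$-naming of $\Lambda$, then $\lambda t_j\mapsto(x(\lambda),j)$ is a $g$-naming of $U$. Turn it greedily into one with names in $N$, extend it to $\Gamma$ by (G1), and apply $f$. The restriction of the result to $\Lambda$ belongs to $X$. It does not depend on the extension, and is obtained from $x$ by a rule on $\Lambda$.
\end{proof}

\section{Virtually Cyclic Groups}\label{sec:cyclic}

We extend the known criterion for $\Z$ \cite{GJKS18,BHK17}; see also \cite{CSS23} for unoriented paths. Background on subshifts over $\Z$ can be found in \cite{LM95}.

Let $\Gamma$ have a normal infinite cyclic subgroup $\langle t\rangle$ of finite index, and let $T$ be a set of coset representatives. The \emph{level} of $t^iu$, for $u\in T$, is $i$. The levels of neighbors differ by at most a constant $c_0$, and elements with a bounded difference of levels are at bounded distance.

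Reading a configuration level by level turns a local problem $X\subseteq\Sigma^\Gamma$ into a subshift of finite type over $\Z$ with alphabet $\Sigma^T$, on which $t$ acts as the shift. We can compute a finite directed graph whose bi-infinite walks represent it. The \emph{components} of $X$ are the non-empty subshifts carried by the strongly connected components of this graph. They are pairwise disjoint, and they are the maximal irreducible subshifts of $X$. Every $\gamma\in\Gamma$ conjugates $t$ to $t$ or $t^{-1}$, and therefore permutes the components.

\begin{lem}\label{lem:cyclic}
$X$ is locally solvable iff it has a component that is mixing and $\Gamma$-invariant.
\end{lem}
\begin{proof}
Let $f:\Nam(g,N)\to X$ be a rule with $|N|\ge|B_g|$. By (G1), the action of $t$ on $\Nam(g,N)$ is mixing. Thus the image of $f$ is mixing and lies in one component $C$. Since the image is $\Gamma$-invariant and the components are disjoint, $C$ is $\Gamma$-invariant. If $C$ had period $p>1$, then $C$, and hence the image of $f$, would factor onto a cycle of length $p$. This is impossible, so $C$ is mixing.

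Conversely, let $C$ be such a component, let $x_0\in C$, and let the window of $X$ lie in $B_c$. Since $C$ is a mixing subshift of finite type over $\Z$, there is an $L$ such that the restrictions of two elements of $C$ to sets at distance greater than $L$ always have a common extension in $C$. Choose $r$ such that every ball $vB_r$ contains all elements whose level is within $2cc_0$ of that of $v$. The rule computes a $(2r+L)$-net $Z$ and, for each $z\in Z$, writes $zx_0$ on the ball $zB_r$. As $zx_0\in C$, induction and compactness show that this partial configuration extends to an element of $C$.

Link two unlabeled points if their distance is at most $2c$, and call the resulting connected classes \emph{gaps}. By the choice of $r$, no gap has points on both sides of the level of an element of $Z$. Since $Z$ is a net, gaps have bounded diameter. Each translate of the window meets at most one gap, so the gaps can be filled independently, and each has a correct filling. We take $g$ so large that the points of a gap have distinct names, and choose the lexicographically first correct filling with respect to the order of the names.
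\end{proof}

\begin{thm}\label{thm:cyclic}
If $\Gamma$ is virtually cyclic, then $\CS(\Gamma)$ is decidable.
\end{thm}
\begin{proof}
If $\Gamma$ is finite, then $X$ is continuously solvable iff $X\neq\emptyset$. Otherwise, Lemmas~\ref{lem:local} and~\ref{lem:cyclic} apply. A component is mixing iff its cycle lengths have greatest common divisor $1$. To test whether it is $\Gamma$-invariant, we take one of its periodic points and check that the image under each generator lies in the same component.
\end{proof}

\section{Loops and Fillings}\label{sec:loops}

A map between the vertex sets of two graphs is \emph{smooth} if it sends adjacent vertices to equal or adjacent vertices. The \emph{clique complex} $\Cl(K)$ of a graph $K$ has the cliques of $K$ as its simplices. Smooth maps induce simplicial maps of clique complexes. A walk may repeat a vertex in consecutive positions, and a closed walk is \emph{contractible} if it is null-homotopic in the clique complex.

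By the Novikov--Boone theorem, there is a finitely presented group $G$ with undecidable word problem \cite{Rot95}. It is the fundamental group of a finite connected simplicial complex, whose barycentric subdivision is the clique complex of a graph $K_0$. Fix a vertex $o$ of $K_0$, and obtain $K$ by attaching a new cycle $\tau$ of length $4$ at $o$. Then
\[
\pi_1(\Cl(K),o)=G*\langle\tau\rangle .
\]
For $\alpha$ in this group, let $\norm{\alpha}$ be the number of letters $\tau^{\pm1}$ in the reduced form of $\alpha$. This quantity is subadditive, and a closed walk of length $n$ at $o$ represents an element with $\norm{\alpha}\le n/4$.

From a word $w$ in the generators of $G$, we compute a closed walk $\omega=(\omega_0,\dots,\omega_m)$ in $K$, with $\omega_0=\omega_m=o$, that represents $w\tau w\tau^{-1}$. We call these walks \emph{test loops}. If $w=1$ in $G$, then $\omega$ is contractible. Otherwise, $(w\tau w\tau^{-1})^k$ is reduced, and so
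\begin{equation}\label{eq:growth}
\norm{[\omega]^k}=2k\qquad\text{for all }k\ge0 .
\end{equation}
In particular, it is undecidable whether a test loop is contractible.

The \emph{grid of size $R$} is the graph on $\{0,\dots,R\}^2$ in which distinct points are adjacent if they differ by at most $1$ in each coordinate. A \emph{filling of size $R$} of $\omega$ consists of a smooth map $Y$ from this grid to $K$ and a non-decreasing surjection $J:\{0,\dots,R\}\to\{0,\dots,m\}$ such that, for all $i$ and $j$,
\[
Y(i,0)=\omega_{J(i)}\qquad\text{and}\qquad Y(0,j)=Y(R,j)=Y(i,R)=o .
\]

\begin{lem}\label{lem:filling}
Every contractible test loop has a filling.
\end{lem}
\begin{proof}
Let $H:[0,1]^2\to\Cl(K)$ be a continuous map that traverses $\omega$ on the bottom side, spending time $1/m$ on each step, and is equal to $o$ on the other sides. Let $Y(i,j)$ be a vertex with maximal barycentric coordinate in $H(i/R,j/R)$. This coordinate is at least $1/|V(K)|$. By uniform continuity, for large $R$ it is still positive at all adjacent grid points. Thus the values of $Y$ at adjacent points lie in a common simplex, and $Y$ is smooth. Moreover, $Y(i,0)=\omega_{J(i)}$ for an integer $J(i)$ nearest to $im/R$. The map $J$ is non-decreasing, and it is surjective if $R>m$.
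\end{proof}

\section{One-Ended Groups}\label{sec:oneend}

Throughout this section, $\Gamma$ is finitely presented and one-ended. We replace $S$ by the set of non-trivial elements of a ball whose radius is at least the length of every relator. Then the clique complex of the Cayley graph is simply connected.

\subsection{Bounded holonomy}

Fix a walk from $o$ to each vertex of $K$, taking the trivial walk for $o$ itself. Let $y:\Gamma\to K$ be smooth and $u,v\in\Gamma$. Take a path from $u$ to $v$, apply $y$, and close up the image with the fixed walks. The resulting element of $G*\langle\tau\rangle$ is the \emph{holonomy} $\hol_y(u,v)$. By simple connectivity, it does not depend on the path. For a constant $c_1$, we have
\begin{equation}\label{eq:hol}
\hol_y(u,v)\,\hol_y(v,w)=\hol_y(u,w)\qquad\text{and}\qquad\norm{\hol_y(u,v)}\le d(u,v)/4+c_1 .
\end{equation}
These definitions and the next lemma do not depend on the choice of $K_0$. In particular, they apply when $K_0$ is a single vertex, so that $K$ is the cycle $\Z/4$.

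\begin{lem}\label{lem:rigid}
Let $|N|>|B_g|$, and let $f$ be a rule such that $f(x)$ is a smooth map $\Gamma\to K$ for every $x\in\Nam(g,N)$. Then $\norm{\hol_{f(x)}(u,v)}$ is bounded independently of $x$, $u$, and $v$.
\end{lem}
\begin{proof}
We abbreviate $\hol_{f(x)}$ by $\hol_x$. Let $\rho$ be the radius of $f$. Since $\Gamma$ is one-ended, there is an $r\ge\rho$ such that any two points outside $B_r$ are joined by a path that avoids $B_\rho$.

\smallskip\noindent
\emph{Step 1: $\hol_x(u,v)$ depends only on the restriction of $x$ to $E=uB_r\cup vB_r$.}
Changing the name of a single point $z\notin E$ affects $f(x)$ only on $zB_\rho$. Some path from $u$ to $v$ avoids this ball, so the holonomy stays the same.

Now let $x$ and $x'$ agree on $E$. We move from $x$ towards $x'$ by single changes outside $E$, staying in $\Nam(g,N)$. To give a point $z$ the name $x'(z)$, we first rename, one at a time, the other points of $zB_g$ that currently have this name. This is possible since $|N|>|B_g|$. None of these points lies in $E$ or has been treated before, because such points carry their names from $x'$, and $x'$ is a $g$-naming. After finitely many changes, the naming agrees with $x'$ within distance $\rho$ of a fixed path from $u$ to $v$. Hence $\hol_x(u,v)=\hol_{x'}(u,v)$.

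\smallskip\noindent
\emph{Step 2: a homomorphism.}
Fix a $g$-naming $\beta:B_r\to N$, and say that $x$ \emph{shows $\beta$ at $u$} if $x(ub)=\beta(b)$ for all $b\in B_r$. Put $L=2r+g$, and call $\gamma$ \emph{long} if $|\gamma|>L$. By (G1), namings can be prescribed independently on balls of radius $r$ whose centers are at pairwise distance greater than $L$. For long $\gamma$, let $\psi(\gamma)=\hol_x(u,u\gamma)$, where $x$ shows $\beta$ at $u$ and at $u\gamma$. By Step~1 and equivariance, this does not depend on $x$ or $u$. Showing $\beta$ at three points, we obtain
\begin{equation}\label{eq:psi}
\psi(\gamma\delta)=\psi(\gamma)\psi(\delta)\qquad\text{if $\gamma$, $\delta$, and $\gamma\delta$ are long.}
\end{equation}
For arbitrary $\gamma$, let $\varphi(\gamma)=\psi(\gamma\delta)\psi(\delta)^{-1}$, where $\delta$ and $\gamma\delta$ are long. By \eqref{eq:psi}, two choices $\delta,\delta'$ give the same value if $\delta^{-1}\delta'$ is long. Since $\Gamma$ is infinite, any two choices can be compared with a third one in this way. Thus $\varphi$ is well-defined, and it agrees with $\psi$ on long elements. It is a homomorphism, since for $|\delta|$ large enough,
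\[
\varphi(\gamma)\varphi(\gamma')=\psi(\gamma\gamma'\delta)\psi(\gamma'\delta)^{-1}\,\psi(\gamma'\delta)\psi(\delta)^{-1}=\varphi(\gamma\gamma').
\]

\smallskip\noindent
\emph{Step 3: $\norm{\varphi(\gamma)}$ is bounded.}
Only finitely many elements are not long, so \eqref{eq:hol} gives a constant $c_2$ with $\norm{\varphi(\gamma)}\le|\gamma|/4+c_2$ for all $\gamma$. View $G*\langle\tau\rangle$ as an HNN extension of $G$ over the trivial subgroup. It acts without inversions on its Bass--Serre tree, and $\norm{\alpha}$ is the distance by which $\alpha$ moves the base vertex. We use two facts from \cite[I.6.4 and I.6.5]{Ser80}. An element $\alpha$ without a fixed vertex translates along an axis, so that $\norm{\alpha^n}\ge n$. A finitely generated group has a fixed vertex if each generator and each product of two generators has one.

If $|\gamma|\le2$, then $\norm{\varphi(\gamma)^n}\le n/2+c_2$, so $\varphi(\gamma)$ fixes a vertex. Hence $\varphi(\Gamma)$ fixes a vertex, and $\norm{\varphi(\gamma)}$ is at most twice the distance from this vertex to the base vertex.

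\smallskip\noindent
\emph{Step 4: arbitrary namings.}
By \eqref{eq:hol}, we may assume $d(u,v)>3L+2$. Choose $u',v'$ with $d(u,u')=d(v,v')=L+1$. The four points are at pairwise distance greater than $L$. Thus some $x'$ agrees with $x$ on $uB_r\cup vB_r$ and shows $\beta$ at $u'$ and $v'$. By Step~1,
\[
\hol_x(u,v)=\hol_{x'}(u,u')\;\varphi(u'^{-1}v')\;\hol_{x'}(v',v).
\]
The outer factors are bounded by \eqref{eq:hol}, and the middle one by Step~3.
\end{proof}

\subsection{Tracing a loop}

Let $\omega=(\omega_0,\dots,\omega_m)$ be a test loop, and set $\omega_{m+1}=\omega_{m+2}=o$. We call $0,\dots,m+2$ \emph{states} and count them modulo $m+3$. A solution of the local problem $X_\omega$ consists of a smooth map $y:\Gamma\to K$, smooth maps $h_*,h_0,\dots,h_{m+2}:\Gamma\to\Z/4$, called \emph{counters}, and a set $Q(v)$ of states for each $v$, such that the following hold for all $v\in\Gamma$:
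\begin{enumerate}[(T1)]
\item if $Q(v)=\emptyset$, then $h_*(v')=h_*(v)+1$ for some $v'\in vB_1$;
\item if $k\in Q(v)$, then $y(v)=\omega_k$;
\item if $k\in Q(v)$, then there is a $v'\in vB_1$ such that either $k+1\in Q(v')$, or $k\in Q(v')$ and $h_k(v')=h_k(v)+1$.
\end{enumerate}
Intuitively, (T2) and (T3) describe a path that traces $\omega$, and that may stay in a state only as long as it increments the counter of this state. Condition (T1) serves to ensure that such a path exists. The window of $X_\omega$ is $B_1$, and $X_\omega$ is computable from $\omega$.

\begin{lem}\label{lem:oneendneg}
If $X_\omega$ is locally solvable, then $\omega$ is contractible.
\end{lem}
\begin{proof}
Take a rule $\Nam(g,N)\to X_\omega$ with $|N|>|B_g|$ and a solution in its image. Lemma~\ref{lem:rigid} applies to $y$ and to each counter. Along a path on which a counter is incremented $4n$ times in a row, this counter has holonomy $\tau^{n}$. Hence no infinite path increments a counter at every step. By (T1), it follows that some $Q(v)$ is non-empty.

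Starting from there, (T3) yields an infinite sequence $(v_0,k_0),(v_1,k_1),\dots$ with $k_i\in Q(v_i)$, $v_{i+1}\in v_iB_1$, and $k_{i+1}\in\{k_i,k_i+1\}$, in which $h_{k_i}$ is incremented whenever the state does not change. Thus the state changes infinitely often, and we may assume $k_0=0$. By (T2), the walk $y(v_0),y(v_1),\dots$ runs through $\omega$ again and again, with pauses. So every power $[\omega]^n$ occurs among the elements $\hol_y(v_0,v_i)$. These are bounded, which contradicts \eqref{eq:growth} unless $\omega$ is contractible.
\end{proof}

\begin{lem}\label{lem:oneendpos}
If $\Gamma$ is not hyperbolic and $\omega$ is contractible, then $X_\omega$ is locally solvable.
\end{lem}
\begin{proof}
Let $(Y,J)$ be a filling of size $R$. Since $\Gamma$ is not hyperbolic, its Cayley graph contains a geodesic triangle with corners $u_0,u_1,u_2$ and a vertex $p$ on the side $[u_0,u_1]$ at distance greater than $2R$ from the other two sides. Let $I$ be the segment of length $R$ of $[u_0,u_1]$ that starts at $p$ and leads towards $u_1$. For $v\in\Gamma$, define
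\begin{align*}
i(v)&=\min\{R,\max\{0,\,d(v,u_0)-d(p,u_0)\}\},\\
j(v)&=\min\{R,\,d(v,I)\},\\
y_0(v)&=Y(i(v),j(v)).
\end{align*}
Both $i$ and $j$ change by at most $1$ along an edge, so $y_0$ is smooth. It is equal to $o$ wherever $d(v,I)\ge R$, and in particular on $[u_1,u_2]$ and $[u_2,u_0]$. On $[u_0,u_1]$, we have $i(v)=0$ before $I$, $j(v)=0$ on $I$, and $i(v)=R$ after $I$. In all three cases, $y_0(v)=\omega_{J(i(v))}$.

For $k\le m$, let $I_k=\{v\in[u_0,u_1]\mid J(i(v))=k\}$. Let $I_{m+1}=[u_1,u_2]$ and $I_{m+2}=[u_2,u_0]$. Each $I_k$ is a non-empty directed geodesic segment on which $y_0=\omega_k$. Let $a_k$ be its first vertex. The last vertex of $I_k$ is equal or adjacent to $a_{k+1}$.

Choose $r\geq 1$ such that $B_r$ contains the triangle and all points within distance $R$ of $I$. The rule computes a $4r$-net $Z$ and places a copy of this figure at each $z\in Z$. That is, for $b\in B_r$ it sets
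\[
y(zb)=y_0(b)\qquad\text{and}\qquad Q(zb)=\{k\mid b\in I_k\},
\]
and elsewhere it sets $y(v)=o$ and $Q(v)=\emptyset$. The balls $zB_r$ are at pairwise distance greater than $2r$, so $y$ is smooth, and (T2) holds. The counters are
\[
h_k(v)=d(v,Za_k)\bmod 4\qquad\text{and}\qquad h_*(v)=-d(v,Za_0)\bmod 4 .
\]
They are smooth, and they can be computed by a rule because these distances are bounded. If $Q(v)=\emptyset$, then $v\notin Za_0$, and a neighbor closer to $Za_0$ witnesses (T1). If $v\in zI_k$, then $d(v,Za_k)=d(v,za_k)$, since the latter is at most $2r$. As $I_k$ is geodesic, $h_k$ is incremented at each step along $zI_k$. At the last vertex of $zI_k$, we can pass to state $k+1$ at $za_{k+1}$. This proves (T3).
\end{proof}

Lemmas~\ref{lem:local}, \ref{lem:oneendneg}, and~\ref{lem:oneendpos} yield the following.

\begin{thm}\label{thm:oneend}
If $\Gamma$ is finitely presented, one-ended, and not hyperbolic, then $\CS(\Gamma)$ is undecidable.
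\end{thm}

\section{Free Groups}\label{sec:free}

We proceed in three steps. We first encode contractibility by a problem with inputs on unoriented regular trees. We then move this problem to a free group, and finally remove the inputs at the cost of one more generator.

\subsection{The anchor problem}

Fix a test loop $\omega=(\omega_0,\dots,\omega_m)$. An instance of the \emph{anchor problem} is a graph with two sets of vertices $A_1$ and $A_2$, the \emph{anchors}. A solution consists of a smooth map $y$ to $K$, a smooth map $p$ to the path $0,1,\dots,m$, and two sets of vertices $W_1$ and $W_2$, each with its own pointers, such that:
\begin{enumerate}[({A}1)]
\item if $v\in A_1$, then $y(v)=o$ and $p(v)=0$; if $v\notin W_1$, then $y(v)=o$ and $p(v)=m$;
\item if $v\in A_2$, then $y(v)=\omega_{p(v)}$; if $v\notin W_2$, then $y(v)=o$;
\item for $i=1,2$, every $v\in W_i\setminus A_i$ has an $i$-pointer to a neighbor in $W_i$, and no two vertices have $i$-pointers to each other.
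\end{enumerate}

\begin{lem}\label{lem:anchorpos}
If $\omega$ is contractible, then there is an $R$ such that every instance has a solution in which the output at a vertex depends only on the ball of radius $R$ around it and on an ordering of its neighbors.
\end{lem}
\begin{proof}
Let $(Y,J)$ be a filling of size $R$, and let $d_i(v)=\min\{R,d(v,A_i)\}$. Set $y(v)=Y(d_1(v),d_2(v))$, $p(v)=J(d_1(v))$, and $W_i=\{v\mid d_i(v)<R\}$. A vertex of $W_i\setminus A_i$ points to its first neighbor that is closer to $A_i$. Conditions (A1) and (A2) are the boundary conditions of a filling, and (A3) holds since $d_i$ decreases along $i$-pointers.
\end{proof}

For the converse, let $T_D$ be the infinite $D$-regular tree. A \emph{tree rule} of radius $\rho$ takes a $g$-naming of $T_D$ with names in $N$, together with the inputs, and produces at each vertex an output that depends only on the isomorphism type of the labeled ball of radius $\rho$. We require that $g\geq2$ and that $|N|$ is at least the size of a ball of radius $g$. A pointer is specified by the name of its target.

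In the \emph{edge grabbing} problem, every vertex has to point to a neighbor, and no two vertices may point to each other. For $D\ge3$, this problem needs $\Omega(\log n)$ deterministic rounds on $D$-regular trees \cite{BFH16,CKP19}; see \cite{BCG22} for this formulation. Since a $g$-naming can be computed in $O(\log^*n)$ rounds \cite{Lin92}, no tree rule solves edge grabbing. It follows that a tree rule cannot pretend to see an anchor.

\begin{lem}\label{lem:honest}
Let $D\ge3$, and let a tree rule of radius $\rho$ solve the anchor problem on $T_D$. If there is no element of $A_i$ within distance $\rho$ of $v$, then $v\notin W_i$.
\end{lem}
\begin{proof}
Otherwise, there is a labeled ball $\beta$ of radius $\rho$ that contains no element of $A_i$ and whose center is put into $W_i$. We construct a tree rule for edge grabbing. Given a $(2\rho+g)$-naming, compute a $(2\rho+g)$-net $Z$. Copy the names and anchors of $\beta$ to the ball of radius $\rho$ around each $z\in Z$, matching the children of each vertex in the order of their names. These balls are at pairwise distance greater than $g$, so (G2) extends the copied names to a $g$-naming. Place no other anchors, and apply the given rule.

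In this instance, $A_i=\emptyset$ and $Z\subseteq W_i$. By (A3), all vertices of $W_i$ point into $W_i$, and no two of them point to each other. Let each vertex outside $W_i$ point to its first neighbor that is closer to $Z$. This solves edge grabbing, a contradiction.
\end{proof}

Let $q=|V(K)|\cdot(m+1)$ be the number of possible values of $(y(v),p(v))$, and let $D=64q^2$. It is essential that $D$ does not depend on the radius of the rule in the next lemma.

\begin{lem}\label{lem:anchorneg}
If a tree rule solves the anchor problem on $T_D$, then $\omega$ is contractible.
\end{lem}
\begin{proof}
Let the rule have parameters $g$, $N$, and $\rho$, and let $R=\rho+1$. Replace each point of the grid of size $R$ by a \emph{cloud} of $M$ vertices, and each edge of the grid by $8q^2$ independent, uniformly random perfect matchings between the two clouds. The resulting multigraph has maximal degree at most $D$.

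Consider subsets $U$ and $U'$ of two adjacent clouds, both of size at least $M/(2q)$. One matching contains no edge between them with probability at most
\[
\left(1-\tfrac1{2q}\right)^{M/(2q)}\le e^{-M/(4q^2)} .
\]
Thus all $8q^2$ matchings miss them with probability at most $e^{-2M}$. There are at most $4^M$ such pairs for each edge of the grid. Hence, with probability tending to $1$ as $M\to\infty$, all such pairs are joined by an edge.

The expected number of cycles of length $\ell\le g$, counting parallel edges as cycles of length $2$, is at most $\big(8q^2(R+1)^2M/(M-\ell)\big)^\ell$, which stays bounded as $M\to\infty$. By Markov's inequality, we can fix $M$ and an outcome in which all the above pairs are joined and there are at most $M/2$ cycles of length at most $g$. Delete one vertex from each of these cycles. Then attach infinite trees to make the graph $D$-regular. The result is a graph of girth greater than $g$ in which every cloud has retained at least $M/2$ vertices.

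Let $A_1$ be the union of the clouds $(0,j)$, and $A_2$ the union of the clouds $(i,0)$. Choose a $g$-naming with names in $N$ greedily. Because of the girth, it lifts to a $g$-naming of the universal cover $T_D$ of each connected component. Apply the rule to the lifted instances. All lifts of a vertex see the same ball, so we obtain smooth maps $y$ and $p$ on the graph itself. A vertex in cloud $(i,j)$ is at distance at least $i$ from $A_1$ and at least $j$ from $A_2$, and the same is true in the cover. By Lemma~\ref{lem:honest}, the clouds $(R,j)$ are disjoint from $W_1$, and the clouds $(i,R)$ are disjoint from $W_2$.

Let $(\hat y(i,j),\hat p(i,j))$ be a most frequent value of $(y,p)$ in cloud $(i,j)$. It is taken by at least $M/(2q)$ vertices. The values chosen for adjacent clouds therefore occur at the two ends of an edge, so $\hat y$ and $\hat p$ are smooth on the grid. By (A1) and (A2), $\hat y$ is equal to $o$ on the left, right, and top sides of the grid. Since the boundary of the grid is contractible in its clique complex, the closed walk $\hat y(0,0),\dots,\hat y(R,0)$ is contractible. On the other hand, $\hat y(i,0)=\omega_{\hat p(i,0)}$, where $\hat p(i,0)$ moves from $0$ to $m$ in steps of size at most $1$. Thus this walk is homotopic to $\omega$.
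\end{proof}

\subsection{Problems with inputs on free groups}

Let $F_k$ be the free group on $s_1,\dots,s_k$. A local problem $X$ on $F_k$ over a product alphabet $C\times\Sigma$ is \emph{solvable for all inputs} if, for some $g$ and $N$ with $|N|\geq|B_g|$, there is a rule
\[
f:\Nam(g,N)\times C^{F_k}\to\Sigma^{F_k}
\]
such that $(c,f(x,c))\in X$ for all $x$ and $c$. We call the elements of $C$ \emph{input letters}.

Let $k=2D-1$. We define a problem $X'_\omega$ on $F_k$ as follows. The input letter at $v$ says whether $v\in A_1$, whether $v\in A_2$, and which of the edges $\{v,vs_j\}$ are \emph{active}. The remaining part of the labeling has to be a solution of the anchor problem on the graph of active edges, with pointers given by generators and their inverses.

\begin{lem}\label{lem:withinputs}
$X'_\omega$ is solvable for all inputs iff $\omega$ is contractible.
\end{lem}
\begin{proof}
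If $\omega$ is contractible, Lemma~\ref{lem:anchorpos} provides the rule. Conversely, let $f$ be a rule for $X'_\omega$ with parameters $g\geq2$, $N$, and $\rho$. By Lemma~\ref{lem:anchorneg}, it suffices to turn $f$ into a tree rule for $T_D$.

Given a $g$-naming of $T_D$, orient each edge towards the end with the larger name. Compute a proper edge coloring with colors in $[k]$ greedily, treating edges with the same pair of names simultaneously. Reading an edge of color $j$ as an $s_j$-edge, we obtain an embedding of $T_D$ as a subtree of the Cayley tree of $F_k$, which is unique up to translation. Declare exactly its edges active, and keep its anchors.

Label each vertex within distance $\rho$ of the subtree with the name of the nearest vertex of the subtree and the reduced word leading from there. This is a $g$-naming, and we turn it greedily into one with names in $N$. By (G1), it extends to $F_k$. The output of $f$ on the subtree does not depend on the extension, and solves the anchor problem on $T_D$. Each step inspects only a bounded neighborhood in $T_D$, so this is a tree rule.
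\end{proof}

\subsection{Elimination of inputs}

Let $X$ be any local problem on $F_k$ over $C\times\Sigma$, and let $F=F_k*\langle a\rangle$. An \emph{$a$-line} is a left coset of $\langle a\rangle$. The local problem $X^+$ on $F$ has the same alphabet as $X$ and imposes two conditions:
\begin{enumerate}[(i)]
\item the constraint of $X$ holds at every vertex;
\item every input letter occurs among any $2|C|$ consecutive vertices of an $a$-line.
\end{enumerate}
A rule for $X^+$ thus chooses the input letters itself. We show that, by a suitable choice of names, it can be forced to choose any prescribed input on $F_k$.

We need the following theorem of Erd\H{o}s and Hajnal \cite{EH66}. For all $r\ge2$, $g$, and $\chi$, there is a finite $r$-uniform hypergraph whose incidence graph has girth greater than $2g$, and in which every coloring of the vertices with $\chi$ colors has a monochromatic hyperedge.

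\begin{lem}\label{lem:inputs}
$X^+$ is locally solvable iff $X$ is solvable for all inputs.
\end{lem}
\begin{proof}
Suppose first that $X$ is solvable for all inputs. On each $a$-line, compute a maximal set of points at pairwise distance at least $|C|$. Starting at each chosen point, write the letters of $C$ in a fixed order, and fill the remaining places with a fixed letter. Consecutive chosen points are at distance less than $2|C|$, so (ii) holds. Applying the rule for $X$ in each left coset of $F_k$ gives (i).

For the converse, fix $g\ge2$ such that $X^+$ has a rule on the $g$-namings for every finite set of names. Let $n$ be the size of a ball of radius $g$ in $F$.

\smallskip\noindent
\emph{Names.}
Take a hypergraph as above for $r=n(g+1)$ and $\chi=n|C|$, and let $V$ be its vertex set. Split each hyperedge into $n$ disjoint, cyclically ordered \emph{blocks} of size $g+1$, indexed by $[n]$. Our set of names is $N=[n]\times V$. The \emph{track} of a block with index $z$ is the periodic sequence of the names $(z,\mu)$, where $\mu$ runs cyclically through the block. Let $f:\Nam(g,N)\to X^+$ be a rule, of radius $\rho\geq1$.

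Consider a labeling of a subtree of the Cayley tree of $F$ by names. An edge is \emph{flat} if the names of its ends have the same second coordinate. The labeling is \emph{legal} if
\begin{enumerate}[(L1)]
\item all $s_j$-edges are flat;
\item the labeled part of each $a$-line either has only flat edges or follows a track;
\item distinct vertices joined by a flat path of length at most $g$ have distinct first coordinates.
\end{enumerate}
A legal labeling can be extended to any vertex adjacent to the subtree. If the new edge continues a non-flat part of an $a$-line, we follow the track. Otherwise, we make the edge flat and choose a first coordinate that is not used within distance $g$. In particular, legal labelings extend to $F$.

We claim that legal labelings are $g$-namings. Consider a path of length between $1$ and $g$. If it is flat, its ends have distinct names by (L3). Otherwise, let it contain $\ell\geq1$ maximal non-flat segments. The $i$-th one follows the track of a block, in a hyperedge $e_i$, from a second coordinate $\mu_{i-1}$ to a second coordinate $\mu_i$. We have $\mu_{i-1}\ne\mu_i$, since blocks have size $g+1$. Two consecutive segments are separated by a non-trivial flat path, so their blocks have different indices by (L3). As both blocks contain $\mu_i$, we get $e_i\neq e_{i+1}$. Hence $\mu_0,e_1,\mu_1,\dots,e_\ell,\mu_\ell$ is a non-backtracking walk of length at most $2g$ in the incidence graph. It follows that $\mu_0\ne\mu_\ell$, which proves the claim.

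\smallskip\noindent
\emph{Games.}
Let $\nu$ be a name that lies on a track, and let $c\in C$. The game $\mathcal G(\nu,c)$ is played by Builder and Spoiler. The vertex $1$ is labeled with $\nu$. Builder's \emph{territory} consists of the vertices whose reduced word starts with $a^{\pm1}$, and Spoiler's territory of all other vertices except $1$. In round $t=1,\dots,\rho$, first Builder and then Spoiler labels the vertices of length $t$ in their own territory. The labeling must stay legal, and the $a$-line through $1$ must follow a track. Builder wins if $f$ produces the input letter $c$ at $1$.

Legal moves always exist, and the game is finite. Thus one of the players has a winning strategy, and we fix one for each game. The two $a$-edges at $1$ are not flat, so no flat path and no $a$-line meets both territories. Therefore, the legality of a player's moves does not depend on the moves of the opponent. By translation, the game can be played at any vertex.

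\smallskip\noindent
\emph{Builder wins for some second coordinate.}
We claim that there is a $\mu^*\in V$ such that, for all $z\in[n]$ and $c\in C$, the name $(z,\mu^*)$ lies on a track and Builder wins $\mathcal G((z,\mu^*),c)$. If not, color each $\mu\in V$ with a pair $(z,c)$ for which this fails. Some hyperedge is monochromatic, say of color $(z,c)$. Consider the track of its block with index $z$. Spoiler wins $\mathcal G(\nu,c)$ for all names $\nu$ on this track.

Label the line $\langle a\rangle$ with the track, and let Spoiler play his winning strategy at all vertices $a^i$ simultaneously. His territories in these games partition $F\setminus\langle a\rangle$. At stage $t$, we label the vertices at depth $t$ in each of them. In the game at $a^i$, the vertices of Builder's territory at distance at most $t$ from $a^i$ lie on the line or at depth less than $t$ in one of Spoiler's other territories. They are thus already labeled, and we present their labels as Builder's moves. The combined labeling stays legal, since neither a flat path nor an $a$-line meets two of Spoiler's territories. In particular, the moves attributed to Builder are legal.

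After $\rho$ stages, extend the labeling to $F$ and apply $f$. Spoiler has won all games, so the input letter $c$ does not occur on $\langle a\rangle$. This contradicts (ii).

\smallskip\noindent
\emph{The rule for $X$.}
Let $x:F_k\to[n]$ be a $g$-naming and $c:F_k\to C$ an input. Label each $v\in F_k$ with $(x(v),\mu^*)$; this is legal. Let Builder play her winning strategy for $\mathcal G((x(v),\mu^*),c(v))$ at all $v\in F_k$ simultaneously. Her territories partition $F\setminus F_k$. As before, the moves of Spoiler that she needs at stage $t$ can be read off from $F_k$ and from the earlier stages of the other games. The combined labeling stays legal, since the edges from $F_k$ into her territories are not flat, and each $a$-line lies within one territory and its root.

After $\rho$ stages, all vertices within distance $\rho$ of $F_k$ are labeled. Extend the labeling to $F$ and apply $f$. By (i), the restriction of the result to $F_k$ belongs to $X$. Since Builder has won all games, its input letter at $v$ is $c(v)$. By induction on $t$, the labels chosen at stage $t$ of the game at $v$ depend only on the values of $x$ and $c$ within bounded distance of $v$. The construction commutes with translations by $F_k$, and the output on $F_k$ does not depend on the final extension. Hence the $\Sigma$-part of this output is given by a rule, and $X$ is solvable for all inputs.
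\end{proof}

\begin{thm}\label{thm:free}
If a finitely generated group $\Gamma$ contains a non-abelian free subgroup, then $\CS(\Gamma)$ is undecidable.
\end{thm}
\begin{proof}
Fix $b,b'\in\Gamma$ that freely generate a subgroup. Given a test loop $\omega$, compute $k$ and the problem $(X'_\omega)^+$ on the free group of rank $k+1$. By Lemmas~\ref{lem:withinputs} and~\ref{lem:inputs}, it is locally solvable iff $\omega$ is contractible. The elements $b^jb'b^{-j}$, for $0\le j\le k$, freely generate a subgroup of $\Gamma$, and we substitute them for the generators in the window. By Lemmas~\ref{lem:subgroup} and~\ref{lem:local}, the resulting problem on $\Gamma$ is continuously solvable iff $\omega$ is contractible.
\end{proof}

\subsection{Completing the classification}

It remains to check that our three cases cover all finitely presented groups.

\medskip\noindent
\textbf{Theorem~\ref{thm:main}.} \emph{Let $\Gamma$ be a finitely presented group. Then $\CS(\Gamma)$ is decidable if and only if $\Gamma$ is virtually cyclic.}

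\begin{proof}
One direction is Theorem~\ref{thm:cyclic}. Suppose that $\Gamma$ is not virtually cyclic. Then it has one end or infinitely many ends. A finitely generated group with infinitely many ends contains a non-abelian free subgroup, as a consequence of Stallings' theorem \cite{Sta71}. So does every hyperbolic group that is not virtually cyclic \cite{Gro87}. In these two cases, Theorem~\ref{thm:free} applies. In the remaining case, $\Gamma$ is one-ended and not hyperbolic, and Theorem~\ref{thm:oneend} applies.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have shown that the virtually cyclic groups are the only finitely presented groups on which continuous solvability of local problems can be decided. By Theorem~\ref{thm:bern}, the same classification holds for solvability in $O(\log^*n)$ rounds on the Cayley graph. By Lemma~\ref{lem:subgroup}, undecidability extends to every finitely generated group that has a finitely presented subgroup which is not virtually cyclic.

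Our results do not cover all finitely generated groups. Finite presentability is used to make the holonomy in Section~\ref{sec:oneend} independent of the path, and we do not know how to replace it in groups without free subgroups. The lamplighter group and the Grigorchuk group are natural cases to consider next.

\end{document}
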